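\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\detour}{detour}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Qscr}{\mathcal{Q}}
\renewcommand{\epsilon}{\varepsilon}

\title{Improving on Tour Partitioning for Capacitated Vehicle Routing \\ with a Single Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Blauth, Traub, and Vygen that the classical approximation
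ratios for capacitated vehicle routing can be improved by a constant in arbitrary metric spaces.
The proof covers general, unit, and splittable demands, and it raises the constant from $\frac{1}{3000}$ to $\frac14$.
It needs only Kruskal's algorithm and one maximum-weight matching,
whereas the recent proof by Zhao and Xiao depends on weighted matroid parity.
\end{abstract}

\section{Introduction}

\textsc{Capacitated Vehicle Routing} asks for a cheapest set of tours that start and end at a depot
and serve given customers in a metric space, where no tour may deliver more than one unit of demand.
The classical approach, due to Haimovich and Rinnooy Kan \cite{haimovich} and Altinkemer and Gavish \cite{altinkemer},
cuts an $\alpha$-approximate traveling salesman tour into feasible pieces.
Its approximation ratio is $\alpha+2$ in general, and $\alpha+1$ if the demands are all equal or may be split among tours.

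Blauth, Traub, and Vygen \cite{btv} were the first to beat these ratios.
They proved that for every $\alpha>1$ there is an $\epsilon>0$ for which $\alpha+2(1-\epsilon)$ and $\alpha+1-\epsilon$
can be achieved, with $\epsilon>\frac{1}{3000}$ for $\alpha=\frac32$. Their proof is long.
Zhao and Xiao \cite{zhaoxiao} recently obtained a stronger result by a short reduction to weighted matroid parity,
which they solve with the intricate algorithm of Iwata and Kobayashi \cite{iwata}.

We show that spanning trees and matchings, the two tools of the Christofides--Serdjukov algorithm
\cite{christofides,serdjukov}, are enough. We prove both main theorems of \cite{btv}, in the following explicit form.

\begin{theorem}\label{thm:general}
Let $\alpha>1$ and $\epsilon=\frac{\alpha-1}{2}$.
From an $\alpha$-approximation algorithm for the traveling salesman problem one obtains an
$(\alpha+2(1-\epsilon))$-approximation algorithm for \textsc{Capacitated Vehicle Routing}.
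In particular, $\alpha=\frac32$ gives $\epsilon=\frac14$.
\end{theorem}

\begin{theorem}\label{thm:unit}
Let $\alpha>1$ and $\epsilon=\frac{\alpha-1}{2}$.
From an $\alpha$-approximation algorithm for the traveling salesman problem one obtains
$(\alpha+1-\epsilon)$-approximation algorithms for \textsc{Unit-Demand} and \textsc{Splittable Capacitated Vehicle Routing}.
In particular, $\alpha=\frac32$ gives $\epsilon=\frac14$.
\end{theorem}

The ratio in Theorem~\ref{thm:general} equals $3$, and that algorithm never calls the $\alpha$-approximation algorithm.

\subsection{Outline}

The classical analysis is nearly tight only if the optimum tours go almost straight to their farthest customer
and almost straight back. As in \cite{btv}, the goal is to find a very short traveling salesman tour in this case.

Call a tour \emph{pyramidal} if its distance from the depot first increases and then decreases.
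This is a local condition: every customer has a neighbor on the tour that is closer to the depot.
Therefore cheapest pyramidal tours can be found by a matching algorithm,
even if each customer may be omitted in exchange for a penalty.

We read suitable penalties off Kruskal's algorithm.
They are large enough to pay for connecting any set of omitted customers to the remaining vertices.
They are also small enough that making a tour pyramidal, by omitting customers,
incurs a total penalty of at most the detour of that tour.
Both facts follow by counting connected components.

\subsection{Formal problem description}

An instance consists of a set $V$ of $n\ge1$ \emph{customers}, a \emph{depot} $s\notin V$,
a semi-metric $c$ on $\{s\}\cup V$, and \emph{demands} $d:V\to[0,1]$.
A \emph{tour} is a cycle through $s$ and at least one customer; it may consist of two parallel edges.
A \emph{traveling salesman tour} is a tour that contains all customers.
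For an edge set, a graph, or a family of tours, $c(\cdot)$ denotes the total cost of the edges.

In \textsc{Capacitated Vehicle Routing}, a family $\Qscr$ of tours is feasible if each customer lies on exactly one tour
and the customers of each tour have total demand at most $1$. We minimize $c(\Qscr)$ and call the minimum $\OPT$.
The \textsc{Unit-Demand} variant is the special case $d\equiv\frac1k$ for a positive integer $k$.
In the \textsc{Splittable} variant, demands may exceed $1$, each customer lies on one or more tours,
and its demand is divided among them so that no tour delivers more than $1$.

Fix a total order $\prec$ on $\{s\}\cup V$ that begins with $s$ and satisfies $c(s,u)\le c(s,v)$ whenever $u\prec v$.
If $u\prec v$, we call $u$ \emph{lower} than $v$. For a tour $Q$, let $\peak(Q)$ be its highest vertex. We write
\[
\detour(Q) \ := \ c(Q)-2c(s,\peak(Q))
\qquad\text{and}\qquad
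\Delta \ := \ \sum_{v\in V}2d(v)c(s,v).
\]
We use the standard lower bound $\Delta\le\OPT$ in the following form.

\begin{proposition}\label{prop:radial}
In each of the three variants, every feasible solution $\Qscr$ satisfies $\sum_{Q\in\Qscr}\detour(Q)\le c(\Qscr)-\Delta$.
\end{proposition}

\begin{proof}
A tour $Q$ delivers at most one unit, and only to customers within distance $c(s,\peak(Q))$ of $s$.
Hence $\Delta\le\sum_{Q\in\Qscr}2c(s,\peak(Q))$.
\end{proof}

\subsection{Related work}

The proof in \cite{btv} clusters the customers to guess the peaks of the optimum tours.
It then constructs a fractional solution to a path covering problem with target groups,
solves that problem approximately by network flows or LP rounding, and pairs up the ends of the paths.
For general demands, better ratios were later found by Friggstad, Mousavi, Rahgoshay, and Salavatipour \cite{fmrs};
see \cite{zhaoxiaoLP} for subsequent improvements.
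These ratios exceed $\alpha+1$, so they do not yield Theorem~\ref{thm:unit}.

The closest work is that of Zhao and Xiao \cite{zhaoxiao}.
Without looking at the demands, they compute in $O(n^7)$ time a traveling salesman tour of cost at most
$c(\Qscr)+\sum_{Q\in\Qscr}\detour(Q)$ for every family $\Qscr$ of tours that partitions the customers.
This gives the ratio $2$ for unit and splittable demands and the ratio $3$ for general demands.
They reduce the latter to nearly $2+\ln2$, and Wang \cite{wang} reduces it to $\frac52$.
Our Theorem~\ref{thm:tour} adopts the form of their bound, with an additional factor $2$ on the detour,
so we do not improve the best known ratios.
What we gain is an elementary proof and a running time of $O(n^3)$.
Their argument rests on the polynomial solvability of weighted linear matroid parity \cite{iwata},
a generalization of weighted matching whose complexity was open for decades.

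Several of our ingredients are known.
Peaks, the order $\prec$, and the idea of requiring a lower neighbor for every customer come from \cite{btv}.
Splitting a path of small detour into a monotone part and cheap pieces goes back to Blum et al.\ \cite{blum}.
Friggstad and Swamy \cite{friggstadswamy}, and after them \cite{btv}, combine monotone paths with a doubled forest.
Pyramidal tours are a classical topic for the traveling salesman problem \cite{gls},
and our matching weights are savings in the sense of Clarke and Wright \cite{clarke}.
Our penalties are a known way of sharing the cost of a minimum spanning tree:
they form a point of Bird's irreducible core \cite{bird}.
To our knowledge, the new step is to take these shares in the order $\prec$ and use them as penalties.
One matching can then choose the peaks, the monotone paths, and the omitted customers together.

\subsection{Review of tour partitioning}

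For completeness we include a proof of the classical partitioning bound.

\begin{theorem}[\cite{altinkemer,haimovich}]\label{thm:partition}
A traveling salesman tour $T$ can be turned in polynomial time into a feasible solution of cost at most $c(T)+2\Delta$.
In the \textsc{Unit-Demand} and \textsc{Splittable} variants, cost at most $c(T)+\Delta$ can be achieved.
\end{theorem}

\begin{proof}
Assign to the customers $v$, in the order of $T$, consecutive half-open intervals of length $d(v)$ on the real line.
For $\theta\in[0,1)$, let $m_v$ be the number of points of $\theta+\mathbb{Z}$ in the interval of $v$.
If $\theta$ is uniformly random, $m_v$ has expectation $d(v)$.
So $\sum_{v\in V}2m_vc(s,v)\le\Delta$ for some $\theta$, and only $O(n)$ values of $\theta$ need to be tried.

For splittable demands, insert $m_v$ round trips to $s$ at each customer $v$, at cost $2m_vc(s,v)$.
The points of $\theta+\mathbb{Z}$ cut the demand into portions of size at most $1$, one for each resulting tour.
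(Identical tours are stored with a multiplicity.)

In the other two variants $m_v\in\{0,1\}$, and visiting $s$ directly before or directly after $v$ adds at most $2c(s,v)$ to the cost.
For unit demands, every $k$-th customer has $m_v=1$, and we visit $s$ after each of these.
For general demands, we visit $s$ both before and after each customer with $m_v=1$.
This is feasible because consecutive customers with $m_v=0$ have total demand less than $1$.
\end{proof}

\section{Overview of the algorithm}\label{sec:overview}

Both main theorems will follow from Theorem~\ref{thm:partition} and the next result, in which demands play no role.

\begin{theorem}\label{thm:tour}
Given $V$, $s$, and $c$, one can compute in $O(n^3)$ time a traveling salesman tour $T$ such that
\[
c(T) \ \le \ c(\Qscr)+2\sum_{Q\in\Qscr}\detour(Q)
\]
for every family $\Qscr$ of tours that visits each customer at least once.
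\end{theorem}

For $t\ge0$, let $G_t$ be the graph on $\{s\}\cup V$ that contains all edges of cost at most $t$.

\begin{definition}[penalty]
The \emph{penalty} $\pi(v)$ of a customer $v$ is the smallest $t\ge0$ such that $G_t$ contains a path from $v$ to a lower vertex.
For $Y\subseteq V$ we write $\pi(Y):=\sum_{v\in Y}\pi(v)$.
\end{definition}

The penalty is finite because $s\prec v$. For all $v\in V$ and $t\ge 0$ we have
\begin{equation}\label{eq:penalty}
\pi(v)>t \quad\Longleftrightarrow\quad v \text{ is the lowest vertex of its connected component in } G_t.
\end{equation}
One run of Kruskal's algorithm \cite{kruskal} yields all penalties:
when an edge $e$ merges two components with lowest vertices $u\prec v$, we have $\pi(v)=c(e)$.

A tour is \emph{pyramidal} if it ascends in the order $\prec$ from $s$ to its peak and then descends to $s$.
Equivalently, no customer is entered by a descending step and left by an ascending one;
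that is, every customer on the tour has a lower neighbor on the tour.

\begin{definition}[\textsc{Pyramidal Routing with Penalties}]
Given $V$, $s$, $c$, $\prec$, and $\pi$, a feasible solution is a possibly empty set $\Pscr$ of pyramidal tours,
no two of which share a customer. Let $Y(\Pscr)$ be the set of customers on none of these tours. The task is to minimize
\[
\val(\Pscr) \ := \ c(\Pscr)+2\pi(Y(\Pscr)).
\]
\end{definition}

\begin{theorem}\label{thm:matching}
\textsc{Pyramidal Routing with Penalties} can be solved optimally in $O(n^3)$ time.
\end{theorem}

We prove Theorem~\ref{thm:matching} in Section~\ref{sec:matching}.
Before that, in Section~\ref{sec:reduction}, we derive Theorem~\ref{thm:tour} from it by analyzing Algorithm~\ref{alg:tour}.

\begin{algorithm}[H]
\caption{Computing a traveling salesman tour}\label{alg:tour}
\begin{algorithmic}[1]
\State Compute the penalties $\pi$.
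\State Compute an optimum solution $\Pscr$ to \textsc{Pyramidal Routing with Penalties}.
\State Compute a cheapest edge set $F$ that connects each vertex of $Y(\Pscr)$ to a vertex outside $Y(\Pscr)$.
\State Add two copies of $F$ to the tours in $\Pscr$, and shortcut an Eulerian walk of this graph to a tour $T$.
\end{algorithmic}
\end{algorithm}

\section{Reducing to Pyramidal Routing with Penalties}\label{sec:reduction}

We compare penalties with edge costs in both directions.
Each time we use that nonnegative numbers $a_1,\dots,a_m$ satisfy $\sum_i a_i=\int_0^\infty|\{i:a_i>t\}|\,dt$.

\subsection{Connecting the omitted customers}

\begin{lemma}\label{lem:connect}
Let $Y\subseteq V$. A cheapest edge set $F$ that connects each vertex of $Y$ to a vertex of $X:=(\{s\}\cup V)\setminus Y$
can be found by Kruskal's algorithm, and $c(F)\le\pi(Y)$.
\end{lemma}

\begin{proof}
Contract $X$ to a single vertex, and let $F$ be the minimum spanning tree found by Kruskal's algorithm.
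Fix $t\ge0$. Once all edges of cost at most $t$ have been scanned, one component contains $X$,
and the others are the components of $G_t$ that lie entirely in $Y$.
The algorithm will add one more edge for each of the latter.
By \eqref{eq:penalty}, each of them contains a vertex with penalty greater than $t$. Hence
\[
|\{e\in F: c(e)>t\}| \ \le \ |\{v\in Y:\pi(v)>t\}|,
\]
and integrating over $t$ gives $c(F)\le\pi(Y)$.
\end{proof}

\subsection{Existence of cheap pyramidal tours}

\begin{lemma}\label{lem:path}
Let $Z$ be a path with $V(Z)\subseteq V$, and let $r$ be its lowest vertex. Then $\pi(V(Z)\setminus\{r\})\le c(Z)$.
\end{lemma}

\begin{proof}
Fix $t\ge0$, and suppose that $m$ edges of $Z$ cost more than $t$.
Deleting them leaves $m+1$ subpaths, each contained in $G_t$.
By \eqref{eq:penalty}, only the lowest vertex of each subpath can have penalty greater than $t$,
and one of these $m+1$ vertices is $r$. Hence
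\[
|\{v\in V(Z)\setminus\{r\}:\pi(v)>t\}| \ \le \ m \ = \ |\{e\in E(Z):c(e)>t\}|,
\]
and we integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:shortcut}
Every tour $Q$ can be shortcut to a pyramidal tour $Q'$ with $\pi(V(Q)\setminus V(Q'))\le\detour(Q)$.
\end{lemma}

\begin{proof}
The tour $Q$ consists of two paths from $\peak(Q)$ to $s$.
Call a vertex of such a path a \emph{record} if it is lower than all earlier vertices of that path.
Keeping only the records of the two paths gives a pyramidal tour $Q'$.

Let $P$ be one of the two paths, with records $\peak(Q)=r_0\succ r_1\succ\dots\succ r_\ell=s$.
For $0\le i<\ell$, let $z_i$ be the predecessor of $r_{i+1}$ on $P$, and let $Z_i$ be the subpath from $r_i$ to $z_i$
(see Figure~\ref{fig:records}).
Since $r_{i+1}$ is the first vertex of $P$ that is lower than $r_i$, the lowest vertex of $Z_i$ is $r_i$. In particular,
\[
c(z_i,r_{i+1}) \ \ge \ c(s,z_i)-c(s,r_{i+1}) \ \ge \ c(s,r_i)-c(s,r_{i+1}).
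\]
The right-hand sides sum to $c(s,\peak(Q))$.
By Lemma~\ref{lem:path}, the total penalty of the vertices skipped on $P$ is therefore at most
\[
\sum_{i=0}^{\ell-1}c(Z_i) \ = \ c(P)-\sum_{i=0}^{\ell-1}c(z_i,r_{i+1}) \ \le \ c(P)-c(s,\peak(Q)).
\]
Adding this bound for the two paths gives $\detour(Q)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  rec/.style={circle,fill,minimum size=5pt,inner sep=0pt},
  non/.style={circle,draw,minimum size=5pt,inner sep=0pt}]
\draw[gray,->] (0,0) -- (10.6,0) node[right] {\small distance from $s$};
\node[rec,label=right:{$r_0=\peak(Q)$}] (r0) at (10,2.6) {};
\node[rec,label=left:{$r_1$}] (r1) at (7.6,2.5) {};
\node[non] (a) at (9,1.7) {};
\node[non,label=below:{$z_1$}] (z1) at (8.2,1.0) {};
\node[rec,label=above:{$r_2$}] (r2) at (6,1.1) {};
\node[rec,label=left:{$r_3$}] (r3) at (2.8,0.7) {};
\node[non] (b) at (4.8,1.6) {};
\node[non,label=above:{$z_3$}] (z3) at (3.6,2.3) {};
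\node[rec,label=left:{$r_4=s$}] (r4) at (0,1.6) {};
\draw[blue,very thick] (r1)--(a)--(z1);
\draw[blue,very thick] (r3)--(b)--(z3);
\draw[thick,densely dotted] (r0)--(r1);
\draw[thick,densely dotted] (z1)--(r2)--(r3);
\draw[thick,densely dotted] (z3)--(r4);
\node[blue] at (9.45,1.65) {$Z_1$};
\node[blue] at (4.75,2.15) {$Z_3$};
\end{tikzpicture}
\caption{A path from the peak to the depot, with its records drawn as filled circles. Here $Z_0$ and $Z_2$ are single vertices.
The dotted edges cost at least $c(s,\peak(Q))$ in total, and the solid edges pay the penalties of the skipped customers.}
\label{fig:records}
\end{figure}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
By Theorem~\ref{thm:matching} and Lemma~\ref{lem:connect}, Algorithm~\ref{alg:tour} runs in $O(n^3)$ time.
The graph in its last step has even degrees and connects every customer to $s$.
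So $T$ is a traveling salesman tour, and Lemma~\ref{lem:connect} gives $c(T)\le c(\Pscr)+2c(F)\le\val(\Pscr)$.

Now let $\Qscr$ visit each customer at least once.
Replace every $Q\in\Qscr$ by the tour $Q'$ from Lemma~\ref{lem:shortcut}.
If a customer lies on several of these tours, skip it in all but one, and discard tours that have no customer left.
Skipping a customer keeps a tour pyramidal and does not increase its cost,
so we obtain a feasible solution $\Pscr'$ with $c(\Pscr')\le c(\Qscr)$.
Each customer in $Y(\Pscr')$ belongs to $V(Q)\setminus V(Q')$ for some $Q\in\Qscr$. As $\Pscr$ is optimum,
\[
c(T) \ \le \ \val(\Pscr) \ \le \ c(\Pscr')+2\pi(Y(\Pscr')) \ \le \ c(\Qscr)+2\sum_{Q\in\Qscr}\detour(Q). \qedhere
\]
\end{proof}

\section{Matching algorithm for pyramidal routing with penalties}\label{sec:matching}

We use that a maximum-weight matching in a graph with $N$ vertices and arbitrary edge weights
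can be computed in $O(N^3)$ time \cite{edmonds,lawler}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Build a graph $B$ with two copies $v^-$ and $v^+$ of each customer $v$.
The copy $v^-$ stands for a tour edge from $v$ to a lower neighbor, and $v^+$ stands for the other tour edge at $v$.
The edges of $B$ are
\begin{itemize}\itemsep0pt
\item $\{u^+,v^-\}$ and $\{u^+,v^+\}$, each of cost $c(u,v)$, for all customers $u\prec v$, and
\item $\{v^-,v^+\}$, of cost $2\pi(v)$, for each customer $v$.
\end{itemize}
For a matching $M$ in $B$, let $\val(M)$ be the cost of its edges plus $c(s,v)$ for each unmatched copy of each customer $v$.
Define the weight of an edge between copies of $u$ and $v$ (possibly $u=v$) as $c(s,u)+c(s,v)$ minus its cost.
Then $\val(M)$ equals $2\sum_{v\in V}c(s,v)$ minus the weight of $M$, so we can minimize $\val(M)$ in $O(n^3)$ time.
It remains to convert feasible solutions into matchings of the same value, and vice versa.

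Let $\Pscr$ be a feasible solution. Match $v^-$ with $v^+$ for all $v\in Y(\Pscr)$.
For every other customer $v$, assign $v^-$ to a tour edge that joins $v$ to a lower neighbor, and $v^+$ to the other tour edge at $v$.
A tour edge between customers $u\prec v$ is assigned $u^+$ and a copy of $v$.
These are adjacent in $B$, and we match them.
Copies assigned to edges at $s$ stay unmatched. The resulting matching has value $\val(\Pscr)$.

Conversely, let $M$ be a matching and $Y:=\{v\in V:\{v^-,v^+\}\in M\}$.
Form a multigraph on $\{s\}\cup(V\setminus Y)$ with an edge $\{u,v\}$ for each matching edge between copies of distinct customers $u$ and $v$,
and an edge $\{s,v\}$ for each unmatched copy of $v$.
Every $v\in V\setminus Y$ has degree $2$, and the edge arising from $v^-$ leads to a lower neighbor.
Moving to lower neighbors repeatedly leads to $s$, so the multigraph is connected.
Hence it is the union of a set $\Pscr$ of tours that share only $s$, and these tours are pyramidal.
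We have $Y(\Pscr)=Y$ and $\val(\Pscr)=\val(M)$.
\end{proof}

\section{Final result}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:unit}]
Let $T$ be the tour from Theorem~\ref{thm:tour}.
In each of the three variants, taking an optimum solution as $\Qscr$ and using Proposition~\ref{prop:radial} gives
\begin{equation}\label{eq:final}
c(T) \ \le \ \OPT+2(\OPT-\Delta).
\end{equation}
For general demands, Theorem~\ref{thm:partition} turns $T$ into a solution of cost at most $c(T)+2\Delta\le3\cdot\OPT$.
Since $\epsilon=\frac{\alpha-1}{2}$, we have $3=\alpha+2(1-\epsilon)$, which proves Theorem~\ref{thm:general}.

For unit or splittable demands, we also compute an $\alpha$-approximate traveling salesman tour $T'$.
The tours of an optimum solution can be concatenated and shortcut, so $c(T')\le\alpha\cdot\OPT$.
We apply Theorem~\ref{thm:partition} to $T$ and to $T'$ and return the cheaper solution. By \eqref{eq:final}, it costs at most
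\[
\tfrac12\bigl(3\cdot\OPT-\Delta\bigr)+\tfrac12\bigl(\alpha\cdot\OPT+\Delta\bigr)
\ = \ \tfrac{\alpha+3}{2}\cdot\OPT \ = \ (\alpha+1-\epsilon)\cdot\OPT. \qedhere
\]
\end{proof}

\section{Comments on the constants}

With the Christofides--Serdjukov algorithm, we obtain deterministic $O(n^3)$-time algorithms with ratio $3$ for general demands
and ratio $\frac94$ for unit and splittable demands.
The factor $2$ in \eqref{eq:final} comes from doubling $F$.
The matroid parity construction of \cite{zhaoxiao} achieves the factor $1$, and hence the ratio $2$ in place of $\frac94$.
We do not know whether spanning trees and matchings alone can achieve this as well.

\end{document}
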